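\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{A Contact Sphere Theorem for Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

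\begin{abstract}
We show that a closed contact metric 3-manifold is covered by the standard contact sphere as soon as its Ricci tensor is positive in the Reeb direction and satisfies one pointwise inequality. No pinching is assumed, and the sectional curvature may take both signs. This extends the $1/4$-pinched contact sphere theorem of Ge and Huang. The proof uses the Seiberg--Witten equations on the symplectization.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\xi,g)$ be a closed contact metric 3-manifold, in the sense of Definition~\ref{def:comp}, with Reeb field $R$. Etnyre, Komendarczyk and Massot~\cite{EKM} proved that if the sectional curvature is $4/9$-pinched, then the universal cover of $(M,\xi)$ is the standard contact sphere $(S^3,\xi_{std})$. They asked for the optimal curvature condition \cite[Question 6.4]{EKM}. Ge and Huang~\cite{GH} lowered the constant to $1/4$, which is the best published result known to us. For the underlying manifold, positive Ricci curvature suffices by Hamilton's theorem~\cite{Ham82}. It is therefore natural to look for a hypothesis on the Ricci tensor, and our main result gives one.

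\begin{theorem}[Contact Sphere Theorem]\label{thm:main}
Let $(M,\xi,g)$ be a closed contact metric 3-manifold such that
\begin{equation}\label{eq:hyp}
\Ric(R,R)>0\quad\text{and}\quad \Ric(R,Y)^2\le \Ric(R,R)\,\Ric(X,X)
\end{equation}
for all $x\in M$ and all unit vectors $X,Y\in\xi_x$. Then the universal cover of $(M,\xi)$ is contactomorphic to $(S^3,\xi_{std})$.
\end{theorem}

\begin{cor}\label{cor:main}
The conclusion holds in each of the following cases.
\begin{enumerate}
\item $\Ric>0$, and $R$ is everywhere an eigenvector of $\Ric$.
\item $\Ric>0$, and at each point the least eigenvalue of $\Ric$ is at least $1/4$ of the greatest.
\item $\sec\ge0$ and $\Ric(R,R)>0$.
\end{enumerate}
\end{cor}

Each of (2) and (3) contains the theorem of Ge and Huang.

\begin{remark}
Condition \eqref{eq:hyp} allows as much negative sectional curvature as $\Ric\ge0$ does. For $0\le a<1$ and $w\ge0$, take the left-invariant contact metric structure on $SU(2)$ with an orthonormal frame satisfying
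\[
[e_1,e_2]=-2R,\quad [R,e_1]=-(1+a+\tfrac w2)e_2,\quad [R,e_2]=(1-a+\tfrac w2)e_1 .
\]
By Milnor's formulas~\cite{Mil}, the Ricci tensor is diagonal with entries $2(1-a^2)$ and $w(1\mp a)$. So \eqref{eq:hyp} holds, and for $w>0$ it also holds for all nearby contact metric structures. As $w\to0$, the ratio $\min\sec/\max\sec$ tends to $-1$ and the Ricci pinching tends to $0$.
\end{remark}

\begin{remark}
If \eqref{eq:hyp} is imposed only for $X=Y$, it says that $\Ric\ge0$ and $\Ric(R,R)>0$. We have not been able to decide whether this, or $\Ric>0$, is enough. Compatibility cannot be replaced by weak compatibility, even for the round metric~\cite{PS}.
\end{remark}

The arguments of \cite{EKM,GH} rest on convexity and on the injectivity radius, and neither is controlled under \eqref{eq:hyp}. We proceed differently, in two steps. First, a spectral flow argument shows that $\xi$ lifts to the homotopy class of $\xi_{std}$. This class also contains an overtwisted structure, which is excluded by the next theorem. Here $\Omega$ is the curvature form of the Levi-Civita connection projected to $\xi$.

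\begin{theorem}\label{thm:crit}
Let $(S^3,\xi,g)$ be a contact metric manifold with $\Scal>2|\Omega|$. Then $\xi$ is tight if and only if it is homotopic to $\xi_{std}$ as a plane field.
\end{theorem}

To prove this we show that the Kronheimer--Mrowka invariant~\cite{KM} of $(B^4,\xi)$ is $\pm1$. The model is Taubes' uniqueness argument for symplectic manifolds~\cite{Tau}, but we have no symplectic filling. Instead we use three 2-forms on the symplectization, built from $\nabla R$, whose failure to be closed is measured by $\Ric(R,\cdot)|_\xi$. They determine a conformal structure as in~\cite{Don}, and they give an energy identity like that for Fueter maps~\cite{HNS}.

Section~\ref{s:riem} contains the Riemannian preliminaries and determines the homotopy class. The energy identity is proved in Section~\ref{s:energy}, and in Section~\ref{s:cap} we close off the negative end of the symplectization. The theorems are proved in Section~\ref{s:proof}.

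\section{Curvature and the homotopy class}\label{s:riem}
We use the definition of \cite{EKM}.

\begin{definition}\label{def:comp}
A metric $g$ on an oriented 3-manifold $M$ is \emph{compatible} with $\xi=\ker\alpha$ if $|\alpha|=1$ and $*d\alpha=\theta'\alpha$ for a constant $\theta'>0$. Then $(M,\xi,g)$ is a \emph{contact metric manifold}.
\end{definition}

Our hypotheses are scale invariant, so we take $\theta'=2$. We identify vectors with 1-forms, and $\ip{\,,}$ always denotes a real inner product. Rotation $J$ by a right angle makes $\xi$ a complex line bundle.

The field $R$ is geodesic and divergence free, and $d\alpha=2\ip{J\cdot,\cdot}$ on $\xi$. Hence
\[
\nabla^{g}R=JP,\qquad P\text{ symmetric},\qquad PR=0,\qquad \tr P=2 .
\]
Let $\nabla$ be the connection on $TM=\RR R\oplus\xi$ that is trivial on $\RR R$ and is the projection of $\nabla^g$ on $\xi$. Its curvature on $\xi$ is $-\Omega J$. Let $r$ be the $\xi$-component of $\Ric(R)$, and put
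\[
\eps=\det(P|_\xi),\qquad w=\sec(\xi)+\eps,\qquad G=\tfrac12\Scal g-\Ric .
\]
Recall that $G$ is the curvature operator: $G(U,U)=\sec(U^\perp)$ for unit $U$.

\begin{lemma}\label{lem:curv}
We have $\Ric(R,R)=2\eps$, $\tr(\Ric|_\xi)=2w$ and $\Omega=*(wR-r)$. Moreover, $\Scal>2|\Omega|$ holds if and only if
\begin{equation}\label{eq:Lambda}
\eps>0\quad\text{and}\quad \Lambda:=w+\frac\eps2-\frac{|r|^2}{2\eps}>0 ,
\end{equation}
and this follows from \eqref{eq:hyp}.
\end{lemma}
\begin{proof}
The traced Riccati equation gives $\Ric(R,R)=-\tr(JP)^2=2\eps$. Hence $\tr(\Ric|_\xi)=2\sec(\xi)+2\eps=2w$. The Gauss equation for $\xi\subset TM$ gives $*\Omega=G(R)+\eps R=wR-r$. So $\Scal>2|\Omega|$ means $w+\eps>\sqrt{w^2+|r|^2}$, which is \eqref{eq:Lambda}. Finally, \eqref{eq:hyp} gives
\begin{equation}\label{eq:hyp2}
\Ric|_\xi\ge\frac{|r|^2}{2\eps},\qquad\text{and hence}\qquad w\ge\frac{|r|^2}{2\eps}.
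\end{equation}
Thus $\Lambda\ge\eps/2$.
\end{proof}

In the next proof we twist the Dirac operator by a second copy of the spinor bundle, as in Llarull's theorem~\cite{Lla}, and vary the connection on that copy.

\begin{prop}\label{prop:homotopy}
If $(S^3,\xi,g)$ satisfies \eqref{eq:hyp}, then $\xi$ is homotopic to $\xi_{std}$ as a plane field.
\end{prop}
\begin{proof}
Let $S$ be the spinor bundle. For $\tau\in[0,1]$ let $D_\tau$ be the Dirac operator on $S\otimes S$, where the second factor carries the lift of $\nabla+\tau(\nabla^g-\nabla)$. Identify $S\otimes S$ with the complexification of $\RR\oplus TM$, whose elements we write as quaternions $x=\varphi+\eta$. Then $D_1$ is the odd signature operator, and its kernel is spanned by $x=1$.

\smallskip\noindent
\textbf{Step 1}: $D_\tau$ is invertible for $\tau<1$.

View the curvature of the twisting connection as a bilinear form $F_\tau$, whose first argument is the normal of a 2-plane and whose second is an axis of rotation. In a frame adapted to $R$, the connection is obtained by multiplying the off-diagonal Levi-Civita forms by $\tau$. The structure equations therefore give
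\[
F_\tau(U,R)=G(U,R)+(1-\tau^2)\eps\,\alpha(U),\qquad F_\tau(U,X)=\tau G(U,X)
\]
for $X\in\xi$. The curvature term in the Lichnerowicz formula for $D_\tau^2$ is half of the quadratic form $(\tr G)|x|^2-\ip{F_\tau,Q_x}$, where
\[
Q_x=(\varphi^2-|\eta|^2)\,\mathrm{id}+2\eta\otimes\eta+2\varphi\,(\eta\times\cdot)
\]
is the map $U\mapsto xU\bar x$. For $\eta=fR+X$ with $X\in\xi$, this form equals
\begin{multline*}
\eps\Big((1-\tau)\varphi\pm\frac{\ip{r,JX}}{\eps}\Big)^2+\eps\Big((1+\tau)f+\frac{\ip{r,X}}{\eps}\Big)^2\\
+2\tau\Ric(X,X)+\Big(2(1-\tau)w+(1-\tau^2)\eps-\frac{|r|^2}{\eps}\Big)|X|^2 .
\end{multline*}
The sign depends on conventions and is irrelevant. By \eqref{eq:hyp2} the second line is at least $(1-\tau^2)\eps|X|^2$. So the form is positive definite for $\tau<1$.

\smallskip\noindent
\textbf{Step 2}: A spectral flow vanishes.

For a metric $g'$ of positive scalar curvature on $S^3$ and a framing $\phi$, let $D_\phi$ be the Dirac operator twisted by the flat connection of the orthonormalized framing. It is invertible. Let $n(g',\phi)$ be the spectral flow from $D_1-\delta$ to $D_\phi$ for small $\delta>0$, both operators being taken for $g'$.

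Choose $\phi=(R,e_1,Je_1)$ with $e_1$ a unit section of $\xi$. Along the segment from $\nabla$ to the flat connection of $\phi$, the curvature is $F_0$ times a factor in $[0,1]$. By Step 1 the Lichnerowicz term stays positive on this segment. Near $\tau=1$, first order perturbation theory shows that the small eigenvalue of $D_\tau$ is $\pm\frac12(1-\tau)\tr P+O((1-\tau)^2)$, with a universal sign. Since $\tr P=2$, the integer $n(g,\phi)$ is the same for all contact metric spheres satisfying \eqref{eq:hyp}. In particular
\[
n(g,\phi)=n(g_{round},\phi_{std}).
\]

\smallskip\noindent
\textbf{Step 3}: Comparison of the framings.

The space of metrics of positive scalar curvature on $S^3$ is path connected~\cite{Mar}. Along a path in it $D_\phi$ stays invertible and $\ker D_1$ stays one-dimensional, so $n$ is constant. Hence $n(g_{round},\phi)=n(g_{round},\phi_{std})$. The two framings differ by a map $S^3\to SU(2)$, and by~\cite{APS} the two spectral flows differ by its degree, up to sign. So the degree is zero and the framings are homotopic.
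\end{proof}

\emph{From now until the end of the proof of Theorem~\ref{thm:crit}, we assume only that $M=S^3$ and that \eqref{eq:Lambda} holds.}

Let $W=\CC\oplus\xi$ and $\psi_0=(1,0)$. Define Clifford multiplication by
\[
c(R)(a,b)=(ia,-ib),\qquad c(X)(a,b)=(-\bar Xb,Xa)\quad(X\in\xi).
\]
For a frame $e_0=R$, $e_1$, $e_2=Je_1$ put $I_j=c(e_j)$, so that $I_0I_1I_2=1$. The connection $\nabla$ acts diagonally on $W$, and $\nabla+\frac12c(P\,\cdot)$ is a spin$^c$ connection for $g$. Its Lichnerowicz term $\frac14\Scal+\frac i2c(wR-r)$ is positive definite, with quadratic form
\begin{equation}\label{eq:R}
\cR(a,b)=\tfrac\eps2|a|^2-\ip{b,ira}+(w+\tfrac\eps2)|b|^2 .
\end{equation}

\section{An energy identity in the symplectization}\label{s:energy}
For $\sigma\in[0,1]$ put $P_\sigma=(1-\sigma)P+\sigma\,\mathrm{id}$. At a given point we take the frame $(e_j)$ to diagonalize $P$, and we write $p_j\ge0$ for the eigenvalues of $P_\sigma$. For each cyclic permutation $(j,k,l)$ of $(0,1,2)$ set
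\[
\kappa_j=p_k+p_l>0,\qquad \ell_j=\frac{2}{\sqrt{\kappa_k\kappa_l}},\qquad \theta_j=2\,dt\wedge e^j+\kappa_j\,e^k\wedge e^l .
\]
Note that $\kappa_0=2$. Put $\eps_\sigma=p_0p_1+p_1p_2+p_2p_0$. Then $\eps_\sigma\ge(1-\sigma)^2\eps$, with equality only for $\sigma=0$.

On $Z=\RR\times M$, oriented by $dt\wedge\vol_g$, consider the metric
\[
\gamma_\sigma=dt^2+\sum\ell_j^{-2}(e^j)^2 .
\]
The forms $\omega_j=\theta_j/2\ell_j$ are its standard basis of self-dual forms, and $\gamma_1=dt^2+g$. We use $W$ for both half-spinor bundles, letting $\partial_t$ act by the identity and the unit vector $\ell_je_j$ by $I_j$. Clifford multiplication $\rho$ then satisfies $\rho(\omega_j)=-2I_j$ on positive spinors. All sums over $j$ below are independent of the eigenframe and define smooth tensors.

For $v,u_0,u_1,u_2\in W$ let
\[
\cT_\sigma(v,u)=-\sum_j\kappa_j\ip{v,u_j}-2\sum_{j<k}\ip{u_j,u_k}.
\]

\begin{lemma}\label{lem:alg}
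The form $\cT_\sigma$ is positive definite on the subspace $v+\sum\ell_ju_j=0$. For every $y\in W$ and all $v,u$,
\begin{equation}\label{eq:shift}
\cT_\sigma\big(v+y,\,(u_j-\tfrac12p_jy)_j\big)=\cT_\sigma(v,u)+\eps_\sigma\ip{v,y}+\tfrac12\eps_\sigma|y|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $y_j=\ell_ju_j$ and $\lambda_j=\frac12\sqrt{\kappa_j}\sqrt{\kappa_0\kappa_1\kappa_2}$. Then
\[
\cT_\sigma=-\sum_j\lambda_j\big(\ip{v,y_j}+\ip{y_k,y_l}\big).
\]
When $v+\sum y_j=0$, this equals $\frac12\sum(\lambda_k+\lambda_l-\lambda_j)|v+y_j|^2$. The coefficients are positive, because $\sqrt{\kappa_k}+\sqrt{\kappa_l}>\sqrt{\kappa_k+\kappa_l}\ge\sqrt{\kappa_j}$. Since also $\sum(v+y_j)=2v$, the form is definite. Formula \eqref{eq:shift} follows from
\[
\cT_\sigma(v,u)=\tfrac12\eps_\sigma|v|^2-2\sum_{j<k}\ip{u_j+\tfrac12p_jv,\;u_k+\tfrac12p_kv}.\qedhere
\]
\end{proof}

Let $A$ be a real 1-form on $Z$, let $F=dA$, and let $\nabla^A=\nabla+iA$. For a section $\psi=(a,b)$ of $W$ put
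\begin{gather*}
v=\nabla^A_t\psi,\qquad u_j=I_j\nabla^A_{e_j}\psi,\qquad \Gamma\psi=(\overline{ir}\,b/\eps,\ b),\\
\mu_j(\psi)=-\tfrac12\ip{\psi,iI_j\psi},\qquad m_j=\mu_j(\psi)-\mu_j(\psi_0).
\end{gather*}
Then
\begin{equation}\label{eq:m}
4|m|^2=(|a|^2-|b|^2-1)^2+4|a|^2|b|^2\ge2|b|^2 .
\end{equation}
We allow $\sigma$ to depend on $t$. Put $\Theta_j=e^{2t}\theta_j$, and define the 3-form
\begin{multline}\label{eq:Xi}
\Xi=\tfrac12\Theta_0\wedge\big(\ip{\psi,I_0\nabla^A\psi}+A\big)\\
+\sum_{j=1,2}\Theta_j\wedge\ip{b,e_j\nabla^Aa}-\tfrac\eps2e^{2t}|b|^2\vol_g .
\end{multline}

\begin{lemma}[Energy Identity]\label{lem:id}
Where $\sigma\equiv0$, every pair $(A,\psi)$ satisfies
\begin{multline}\label{eq:id}
-d\Xi=e^{2t}\Big(\cT_0\big(v+\Gamma\psi,(u_j-\tfrac12p_j\Gamma\psi)_j\big)+\Lambda|b|^2\Big)dt\wedge\vol_g\\
+\sum_jm_j\,\Theta_j\wedge F .
\end{multline}
For general $\sigma(t)$ with bounded derivative, the same holds with the large bracket replaced by $\cT_\sigma(v,u)+O(|b||\nabla^A\psi|+|b|^2)$. The error term is a quadratic form in $b$ and $\nabla^A\psi$.
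\end{lemma}
\begin{proof}
Define 2-forms $\beta_j(U,V)=\ip{\nabla^A_U\psi,I_j\nabla^A_V\psi}$. Since $I_kI_l=-I_j$,
\[
-\sum\theta_j\wedge\beta_j=\cT_\sigma(v,u)\,dt\wedge\vol_g .
\]
The curvature of $\nabla^A$ is $iF$ on $a$ and $iF-i\Omega$ on $b$. Hence
\begin{align*}
d\big(\ip{\psi,I_0\nabla^A\psi}+A\big)&=2\beta_0-2m_0F-|b|^2\Omega,\\
d^\nabla\sum_{j=1,2}\ip{b,e_j\nabla^Aa}\,e_j&=\sum_{j=1,2}(\beta_j-m_jF)\,e_j .
\end{align*}
The form $\Theta_0=d(e^{2t}\alpha)$ is closed, and $\Theta_0\wedge\Omega=2e^{2t}w\,dt\wedge\vol_g$. The $\xi$-valued form $\Theta=\Theta_1e_1+\Theta_2e_2$ satisfies $d^\nabla\Theta=O(e^{2t})$. This proves the statement for general $\sigma$.

Now let $\sigma\equiv0$, and let $\pi\colon TM\to\xi$ be the projection. Since $\nabla^g$ is torsion free, $d^\nabla\pi=\alpha\wedge JP$. Therefore $\Theta=d^\nabla(e^{2t}\pi)$, and
\[
d^\nabla\Theta=-e^{2t}\,\Omega\wedge J\pi=e^{2t}\,ir\,\vol_g .
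\]
So the large bracket is
\begin{multline*}
\cT_0(v,u)+w|b|^2+\ip{b,ir\nabla^A_ta}+\eps\ip{b,\nabla_t^Ab}+\eps|b|^2\\
=\cT_0(v,u)+\eps\ip{v,\Gamma\psi}+\tfrac\eps2|\Gamma\psi|^2+\Lambda|b|^2 .
\end{multline*}
Now apply \eqref{eq:shift}.
\end{proof}

We choose the Seiberg--Witten equations to fit this identity. Let $t_1\ge1$ be a constant, to be fixed below. Let $\sigma(t)$ rise from $0$ to $1$ on $[t_1,t_1+1]$, with a fixed profile. Let $h(t)>0$ be smooth, equal to $e^t$ for $t\le0$ and to $1$ for $t\ge1$. Give $Z$ the metric
\[
g_Z=(e^t/h)^2\gamma_{\sigma(t)} .
\]
It is cylindrical for $t\le0$. For $t\ge t_1+1$ it is the almost K\"ahler cone over $(M,g)$ used in \cite{KM}, with symplectic form $\frac12\Theta_0$ and canonical spinor $\psi_0$.

Write $\Psi=h\psi$ and $\Psi_0=h\psi_0$, and set
\[
\DD_A\Psi=h^2e^{-t}\Big(v+\sum\ell_ju_j+\mathcal C\psi\Big),
\]
where the endomorphism $\mathcal C$ is chosen as follows.
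\begin{itemize}
\item For $t\le t_1$, $\mathcal C=(1-\frac12\sum\ell_jp_j)\Gamma$.
\item For $t\ge t_1+1$, $\DD_0$ is the canonical Dirac operator of the cone. Then $\mathcal C$ is independent of $t$ and annihilates $\psi_0$.
\item In between, we interpolate linearly using $\sigma(t)$.
\end{itemize}
Thus $\DD_A=\DD_0+\rho(iA)$ is a spin$^c$ Dirac operator of $g_Z$ plus a term of order zero. Moreover $\DD_0\Psi_0=0$, and $\mathcal C\psi=O(|b|)$ uniformly in $t_1$.

Let $q(\Psi)$ be the trace-free part of $\Psi\Psi^*$. The equations are
\begin{equation}\label{eq:SW}
\DD_A\Psi=0,\qquad \rho(iF^+)=q(\Psi)-q(\Psi_0).
\end{equation}
The second says that $F^+=\frac12e^{2t}\sum m_j\omega_j$. The pair $(0,\Psi_0)$ is a solution.

\begin{prop}\label{prop:energy}
If $t_1$ is large, there is $c>0$ such that every local solution of \eqref{eq:SW} satisfies
\[
-d\Xi\ge c\,\mathbf e\;dt\wedge\vol_g,\qquad \mathbf e:=e^{2t}\big(|\nabla^A\psi|^2+|b|^2\big)+e^{4t}|m|^2,
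\]
with norms taken in $dt^2+g$. For solutions of the equations linearized at $(0,\Psi_0)$, the same holds for the second order Taylor coefficients of $\Xi$ and $\mathbf e$.
\end{prop}
\begin{proof}
Each $\theta_j$ is a positive multiple of $\omega_j$. So by the curvature equation, the last term of \eqref{eq:id} is at least $ce^{4t}|m|^2$.

For $t\le t_1$, the Dirac equation says exactly that the argument of $\cT_0$ in \eqref{eq:id} lies in the subspace of Lemma~\ref{lem:alg}. As $\Lambda>0$, the claim follows there.

For $t\ge t_1$, the Dirac equation and Lemma~\ref{lem:alg} bound the large bracket below by $c|\nabla^A\psi|^2-C|b|^2$, with constants independent of $t_1$. By \eqref{eq:m}, the term $ce^{4t}|m|^2$ absorbs the negative part once $t_1$ is large.

Finally, $-d\Xi$ is a quadratic form in $(\nabla^A\psi,b,m,F)$, and we used only linear relations among these quantities. They all vanish at $(0,\Psi_0)$. So the same argument applies to their first variations.
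\end{proof}

We fix such a $t_1$.

\section{Capping the negative end}\label{s:cap}
Let $B$ be a 4-ball bounded by $M$, and let $B_\infty=B\cup([0,\infty)\times M)$. We extend the translation invariant data of the region $t\le0$ over $B$, keeping a vanishing theorem.

\begin{prop}\label{prop:cap}
On $B_\infty$ there are a metric, a spin$^c$ Dirac operator plus a term of order zero $\DD_A=\DD_0+\rho(iA)$, a spinor $\Psi_0$ and a constant $\delta>0$ with the following properties.
\begin{enumerate}
\item On the end, the metric and the operator are the translation invariant ones of $\{t\le0\}\subset Z$, and $\Psi_0=e^t\psi_0$.
\item $\DD_0\Psi_0=0$.
\item Let $\Phi$ be a compactly supported spinor and $A$ a real 1-form. Suppose that, wherever $\Phi\neq0$, $\rho(iF^+)$ is within $\delta$ of a nonnegative multiple of $q(\Phi)$. Then $\delta\|\Phi\|_{L^2}\le\|\DD_A\Phi\|_{L^2}$.
\end{enumerate}
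\end{prop}
\begin{proof}
\textbf{Step 1}: A path of operators on the cylinder.

For $\Phi=(a,b)$ we now write $v=\nabla^A_t\Phi$ and $u_j=I_j\big(\nabla^A_{e_j}+\frac12c(Pe_j)\big)\Phi$. Put $\Gamma_0=\Gamma-\mathrm{id}$. By \eqref{eq:R},
\[
\cR(\Phi)=\tfrac\eps2|\Gamma_0\Phi|^2+\Lambda|b|^2 .
\]
For constant $\sigma$ let
\[
\mathcal Q_\sigma=\cT_\sigma(v,u)+(1-\sigma)\eps\ip{v,\Gamma_0\Phi}+\cR(\Phi).
\]
We claim that
\begin{equation}\label{eq:exact}
\mathcal Q_\sigma\,dt\wedge\vol_g+\sum\mu_j(\Phi)\,\theta_j\wedge F
\end{equation}
is the differential of a 3-form of size $O(|\Phi||\nabla^A\Phi|+|\Phi|^2)$. For $\sigma=0$ this is \eqref{eq:id} for $\psi=e^{-t}\Phi$, with the term $\frac12\Theta_0\wedge A$ dropped from $\Xi$. For $\sigma=1$ it is the Lichnerowicz formula for $dt^2+g$, because
\[
\cT_1=|v|^2+\sum|u_j|^2-\Big|v+\sum u_j\Big|^2 .
\]
The claim follows, since \eqref{eq:exact} is affine in $\sigma$.

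Put $y=(1-\sigma)\eps\,\Gamma_0\Phi/\eps_\sigma$, $\hat v=v+y$ and $\hat u_j=u_j-\frac12p_jy$. Define
\[
\DD^\sigma_A\Phi=\hat v+\sum\ell_j\hat u_j .
\]
For $\sigma=0$ this is the operator of Section~\ref{s:energy} on $t\le0$. For $\sigma=1$ it is the spin$^c$ Dirac operator of $dt^2+g$. By \eqref{eq:shift},
\[
\mathcal Q_\sigma=\cT_\sigma(\hat v,\hat u)+\frac\eps2\Big(1-\frac{(1-\sigma)^2\eps}{\eps_\sigma}\Big)|\Gamma_0\Phi|^2+\Lambda|b|^2 .
\]
So $\mathcal Q_\sigma\ge0$ on 1-jets with $\DD^\sigma_A\Phi=0$, and it is definite there if $\sigma>0$. For $\sigma=0$, a nonzero null jet has $b=0$ and $\nabla_t^Aa=a\ne0$, so $\partial_t|a|^2>0$ on it. By compactness of $[0,1]\times M$ there are $\nu,c,C>0$ such that, on all jets and for all $\sigma$,
\begin{equation}\label{eq:coercive}
\mathcal Q_\sigma+\nu\,\partial_t|a|^2+C|\DD_A^\sigma\Phi|^2\ge c\big(|\Phi|^2+|\nabla^A\Phi|^2\big).
\end{equation}

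\smallskip\noindent
\textbf{Step 2}: The estimate.

Start from the product data with $\sigma=1$ and move inwards. First deform the connection on $\det W=\xi$ linearly to a flat one. Then deform $g$ to the round metric through metrics of positive scalar curvature~\cite{Mar}. Finally close up with a smoothed hemisphere. As in~\cite{GL}, if the deformations are slow, we obtain data on $B$ whose Lichnerowicz term is positive on both half-spinor bundles.

On the end, use $\gamma_{\sigma(t)}$ and $\DD_A^{\sigma(t)}$, where $\sigma(t)$ decreases slowly from $1$ to $0$. Integrate \eqref{eq:exact} over the end and the Lichnerowicz formula over $B$. The two agree where $\sigma=1$, so the only error is at most
\[
C\sup|\sigma'|\int\big(|\Phi||\nabla^A\Phi|+|\Phi|^2\big).
\]
The term $\nu\,\partial_t|a|^2$ is not needed where $\sigma=1$. We switch it on slowly there, at the cost of a similar small error. Under the assumption in (3), the term containing $F$ is at least $-C\delta|\Phi|^2$. So for slow deformations and small $\delta$, \eqref{eq:coercive} gives
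\begin{equation}\label{eq:apriori}
\|\Phi\|_{L^2}+\|\nabla^A\Phi\|_{L^2}\le C\|\DD_A\Phi\|_{L^2}.
\end{equation}
This proves (3), after decreasing $\delta$.

\smallskip\noindent
\textbf{Step 3}: The spinor $\Psi_0$.

For $A=0$, estimate \eqref{eq:apriori} holds uniformly when $\sigma$ is replaced by $s+(1-s)\sigma$ with $s\in[0,1]$. At $s=1$ it also holds for the adjoint operator. By the method of continuity, $\DD_0\colon L^2_1\to L^2$ is an isomorphism.

Hence there is a spinor in the kernel of $\DD_0$ that equals $e^t\psi_0+\varphi$ for large $t$, with $\varphi\in L^2_1$. By elliptic estimates $\varphi\to0$ uniformly as $t\to\infty$. Cut $\varphi$ off on $[t_2,t_2+1]$, and call the resulting spinor $\Psi_0$. Then $\DD_0\Psi_0$ is supported in this slab, where $|\DD_0\Psi_0|/|\Psi_0|\to0$ as $t_2\to\infty$. So we can achieve (2) by adding an arbitrarily small complex linear term of order zero supported in the slab. This preserves (3), with $\delta$ halved. Enlarging $B$, translating $t$ and rescaling $\Psi_0$ gives (1).
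\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:crit}}\label{s:proof}
For $T>0$, attach the cap to $Z$ along $t=-T$:
\[
B^+=B\cup([-T,\infty)\times M).
\]
The metrics and the operators match. The spinors $\Psi_0$ match after we multiply the one on $B$ by $e^{-T}$. So \eqref{eq:SW} is defined on $B^+$, and $(0,\Psi_0)$ solves it.

Fix a large $k$. Let $\mathcal M$ be the space of solutions with $A$ and $\Psi-\Psi_0$ in $L^2_k$, modulo gauge transformations in $1+L^2_{k+1}$. We use the following facts.

\begin{theorem}[{\cite[\S\S2--3]{KM}, \cite{MR}}]\label{thm:KM}
The space $\mathcal M$ is compact. Its expected dimension is the Euler number of the positive spinor bundle of $B$ relative to $\psi_0$. If this number is zero and $\mathcal M$ is regular, then the signed count of $\mathcal M$ is, up to sign, an invariant of $(B,\xi)$. This invariant vanishes if $\xi$ is overtwisted.
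\end{theorem}

\begin{remark}
In these references $\DD_A$ is a spin$^c$ Dirac operator. Ours differs from one by a compactly supported term of order zero, which does not affect the statement. Indeed, the extra term changes neither the index nor the analysis on the conical end. In the Lichnerowicz formula it contributes $O(|\Psi||\nabla^A\Psi|+|\Psi|^2)$. So solutions still satisfy
\begin{equation}\label{eq:max}
d^*d|\Psi|^2+|\nabla^A\Psi|^2+|\Psi|^4\le C|\Psi|^2 ,
\end{equation}
which gives the bounds on the compact part that the compactness proof requires. Scaling the extra term to zero therefore gives the usual compact cobordism of moduli spaces.
\end{remark}

\begin{prop}[Uniqueness]\label{prop:unique}
For large $T$, the space $\mathcal M$ consists of the class of $(0,\Psi_0)$, and its Zariski tangent space is zero.
\end{prop}
\begin{proof}
Write $B_L=B\cup([-T,-T+L]\times M)$, where $L\ge4$ will be fixed before $T$. Constants $C$ are independent of $L$ and $T$. By $o(1)$ we mean a quantity that tends to zero as $T\to\infty$ with $L$ fixed, uniformly over all solutions. Let $(A,\Psi)$ be a solution.

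\smallskip\noindent
\textbf{Step 1}: $\sup_{B_L}|\Psi|=o(1)$.

The data have bounded geometry uniformly in $T$. So \eqref{eq:max} and the maximum principle give $|\Psi|\le C$. For large $T$ we have $|q(\Psi_0)|<\delta$ on $B_{T/2}$. Apply Proposition~\ref{prop:cap}(3) to $\zeta\Psi$, where $\zeta=1$ on $B_{T/4}$, $\zeta=0$ outside $B_{T/2}$, and $|d\zeta|\le C/T$. This gives $\|\Psi\|^2_{L^2(B_{T/4})}\le C/T$. The mean value inequality for \eqref{eq:max} completes the step.

\smallskip\noindent
\textbf{Step 2}: Estimates near the cap.

Put
\[
E=\int_{t\ge-T+1}\mathbf e\;dt\wedge\vol_g,\qquad N=\sqrt E+\|F\|_{L^2(B^+)} .
\]
Both are finite. Since $B_L$ is a ball, there is a gauge on it in which $\|A\|_{L^2(B_L)}\le C_LN$, with $C_L$ depending only on $L$. By Step 1,
\begin{equation}\label{eq:small}
\big\||A||\Psi|\big\|_{L^2(B_L)}\le o(1)N .
\end{equation}
Let $z\in\CC$ be the mean of $a$ over $B_L\setminus B_{L-1}$, and put
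\[
\Phi=\Psi-z\Psi_0,\qquad n=\|\Phi\|_{L^2_1(B_1)},\qquad p=e^{-2T}\big||z|^2-1\big| .
\]
By Step 1 we also have $\sup_{B_L}|z\Psi_0|=o(1)$.

Hardy's inequality in the variable $t$ gives
\[
\int_{B_L\setminus B_1}e^{2t}|a-z|^2\le C\int_{B_L\setminus B_1}e^{2t}|\partial_ta|^2+C\int_{B_L\setminus B_{L-1}}e^{2t}|a-z|^2 .
\]
Apply the Poincar\'e inequality to the last term and use \eqref{eq:small}. For large $T$ we obtain
\begin{equation}\label{eq:neck}
\|\Phi\|_{L^2(B_L\setminus B_1)}\le CN .
\end{equation}

Next, $\DD_0\Phi=-\rho(iA)\Psi$. Apply Proposition~\ref{prop:cap}(3), with the zero 1-form, to $\zeta\Phi$, where now $\zeta=1$ on $B_2$, $\zeta=0$ outside $B_L$, and $|d\zeta|\le C/L$. Together with \eqref{eq:small}, \eqref{eq:neck} and the interior elliptic estimate, this gives
\begin{equation}\label{eq:n}
n\le\big(C/L+o(1)\big)N .
\end{equation}

On $B_L$ we have
\begin{equation}\label{eq:q}
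q(\Psi)-q(\Psi_0)=(|z|^2-1)\,q(\Psi_0)+o(1)|\Phi| .
\end{equation}
On the slab $B_L\setminus B_{L-1}$, the left side has $L^2$ norm at most $C\sqrt E$, and $|q(\Psi_0)|$ is comparable to $e^{2L-2T}$. Hence
\begin{equation}\label{eq:p}
p\le\big(Ce^{-2L}+o(1)\big)N .
\end{equation}
In particular we may assume $n+p\le N$.

\smallskip\noindent
\textbf{Step 3}: $N=0$.

In the original gauge $A\in L^2_1$, so $\int F\wedge F=0$. Using \eqref{eq:q} on $B_1$, we get
\begin{equation}\label{eq:F}
\|F\|_{L^2}^2=2\|F^+\|_{L^2}^2\le CE+C(n+p)^2 .
\end{equation}

Let $\chi(t)$ be a function whose derivative has compact support in $[-T,\infty)$. Since $d\chi\wedge\Theta_0$ is closed, $\int d\chi\wedge\Xi$ is unchanged if an exact form is added inside the parenthesis in \eqref{eq:Xi}. In particular, it is gauge invariant. If we write $a=z+\varphi$, that parenthesis equals
\begin{equation}\label{eq:paren}
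\ip{\varphi,i\,d\varphi}-\ip{b,i\nabla^Ab}-(|a|^2-|z|^2)A-(|z|^2-1)A
\end{equation}
up to an exact form.

First use \eqref{eq:paren} in the original gauge, with $1$ in place of $z$. Every term of $\Xi$ is then at least quadratic in square integrable quantities, so there is no boundary contribution at infinity. Now let $\chi$ rise from $0$ to $1$ on $[-T,-T+1]$. Proposition~\ref{prop:energy} gives $cE\le\int d\chi\wedge\Xi$.

We estimate this integral in the gauge of Step 2. By Stokes' theorem,
\[
\Big|\int d\chi\wedge\Theta_0\wedge A\Big|=\Big|\int e^{2t}d\chi\wedge\alpha\wedge F\Big|\le Ce^{-2T}N .
\]
So the last term of \eqref{eq:paren} contributes at most $CpN$. All other terms of $\Xi$ contribute at most $Cn^2+o(1)\,nN$. Thus $E\le C(n+p)N$. With \eqref{eq:n}, \eqref{eq:p} and \eqref{eq:F}, this yields
\[
N^2\le\big(C/L+o(1)\big)N^2 .
\]
Choosing $L$ large and then $T$ large, we get $N=0$.

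Hence $F=0$, $|z|=1$, $\Psi=z\Psi_0$ on $B_L$, and $\mathbf e=0$ outside $B_1$. So $(A,\Psi)$ is gauge equivalent to $(0,\Psi_0)$.

\smallskip\noindent
\textbf{Step 4}: The linearized equations.

Let $(\dot A,\dot\Psi)\in L^2_k$ solve the equations linearized at $(0,\Psi_0)$. Repeat Steps 2 and 3, using infinitesimal gauge transformations and the second order coefficients of $\mathbf e$ and $\Xi$. Now $z$ is the mean of $\dot a$, $\Phi=\dot\Psi-z\Psi_0$, and $2\operatorname{Re}z$ replaces $|z|^2-1$. The Dirac equation reads $\DD_0\Phi=-\rho(i\dot A)\Psi_0$, and \eqref{eq:paren} becomes
\[
\ip{\varphi,i\,d\varphi}-\ip{\dot b,i\nabla\dot b}-2(\operatorname{Re}\varphi)\dot A-2(\operatorname{Re}z)\dot A .
\]
In place of Step 1 we use $\sup_{B_L}|\Psi_0|=o(1)$. All the estimates are unchanged, so again $N=0$. This means that $(\dot A,\dot\Psi)=(-df,if\Psi_0)$ for a real function $f\in L^2_{k+1}$.
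\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
A tight positive contact structure on $S^3$ is isotopic to $\xi_{std}$ by~\cite{Eli}. Conversely, suppose that $\xi$ is homotopic to $\xi_{std}$. The Euler number in Theorem~\ref{thm:KM} depends only on the homotopy class of $\xi$. It vanishes for $\xi_{std}$, because the complex structure of $\CC^2$ extends over the ball. So the linearized equations have index zero. By Proposition~\ref{prop:unique}, $\mathcal M$ is then a single regular point. The invariant of $(B,\xi)$ is $\pm1$, and $\xi$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $X=Y$ in \eqref{eq:hyp} shows that $\Ric\ge0$. Suppose that $\pi_1(M)$ is infinite. By~\cite{CG}, a finite cover of $M$ then carries a parallel unit vector field $V$. At a maximum of $\alpha(V)$, the vector $V$ is orthogonal to the image of $JP$. This image is $\xi$, since $\eps>0$. So $V=\pm R$ at that point, which contradicts $\Ric(R,R)>0$.

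Hence the universal cover is closed, and it is diffeomorphic to $S^3$ by~\cite{Ham86}. By Proposition~\ref{prop:homotopy}, the lifted contact structure is homotopic to $\xi_{std}$. By Lemma~\ref{lem:curv} and Theorem~\ref{thm:crit} it is tight, so it is standard by~\cite{Eli}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check \eqref{eq:hyp}. In case (1) we have $r=0$.

In case (2), let the eigenvalues of $\Ric$ at a point lie in $[\lambda,4\lambda]$, and put $s=\Ric(R,R)$. Evaluating $(\Ric-\lambda)(4\lambda-\Ric)\ge0$ on $R$ gives
\[
|r|^2\le(s-\lambda)(4\lambda-s)=\lambda s-(s-2\lambda)^2\le\Ric(R,R)\Ric(X,X).
\]

In case (3) we have $G\ge0$. Hence
\[
\Ric(R,Y)^2=G(R,Y)^2\le G(R,R)\,G(Y,Y)\le\Ric(X,X)\Ric(R,R).\qedhere
\]
\end{proof}

\end{document}
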